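\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\SI{\mathbb{S}}
\newcommand\orb{\mathcal{O}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fu{\mathfrak{u}}
\newcommand\GL{\mathsf{GL}}
\newcommand\SL{\mathsf{SL}}
\newcommand\eps{\epsilon}
\newcommand\ovl{\overline}
\DeclareMathOperator{\Bd}{bd}
\DeclareMathOperator{\leng}{length}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short classification of ends]
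{A short proof of the classification of radial and totally geodesic ends
under the uniform middle-eigenvalue condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi classified the radial and totally geodesic ends of properly convex real
projective orbifolds whose end groups are virtually products of hyperbolic groups
and satisfy the uniform middle-eigenvalue condition. We give a short proof of this
classification. A determinant estimate turns the eigenvalue condition into the
convergence of a Poincar\'e series, and the series gives the lenses by explicit
inequalities. The remaining ends are shown to be cusps by means of central elements
supplied by the Zassenhaus lemma. No geodesic flows, Riemannian foliations, or
structure theory of divisible convex sets are used. We also show by an example that
the lenses of radial ends must in general be generalized lenses.
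\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminary definitions.}
Our terminology is that of Choi \cite{Ch}, expressed in terms of cones.

\subsubsection{Orbifolds and their ends.}
Let $V=\bR^{n+1}$, $n\ge2$. We write $[x]$ for the ray through a vector $x$ and
$\SI(Y)$ for the set of rays in a cone $Y$. A convex cone is {\em proper} if its
closure contains no line.

Throughout, $\orb$ is a strongly tame properly convex real projective $n$-orbifold.
Thus the interior of its universal cover is $\Omega=\SI(C)$ for a proper open convex
cone $C\subset V$, the holonomy group is discrete in $\SL_\pm(V)$, and outside a
compact set $\orb$ is a finite union of products of closed orbifolds with intervals.
A lift of an end is a {\em p-end} $\tilde E$. The corresponding lifts of product
neighborhoods are its {\em proper p-end-neighborhoods}, and $\Gamma_{\tilde E}$ is
their stabilizer. Any $\Gamma_{\tilde E}$-invariant open subset of $\Omega$ that
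contains one of them is a {\em p-end-neighborhood}.

\subsubsection{Radial ends and totally geodesic ends.}
To each kind of end we attach a vector space $Q$, a proper open convex cone
$X\subset Q$, and a positive character $\lambda$ of $\Gamma_{\tilde E}$.

\begin{description}
\item[R-ends] A proper p-end-neighborhood is invariantly foliated by segments that
run out of the end to a fixed point $[v]\in\Bd\Omega$, the {\em vertex}. The group
$\Gamma_{\tilde E}$ acts properly discontinuously and cocompactly on the leaf space
$\tilde\Sigma$. This is the space of all directions from $[v]$ into $\Omega$, since
two rays ending at $[v]$ stay at bounded Hilbert distance. Define $\lambda$ by
$gv=\lambda(g)v$. Let $\cT=C+\bR v$ be the {\em tube}, and let $M$ be the largest
linear subspace in $\ovl{\cT}$. Put $Q=V/M$, and let $X$ be the image of $C$, so that
$\cT$ is the preimage of $X$. The end is {\em properly convex} if $M=\bR v$,
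{\em complete affine} if $\dim Q=1$, and {\em NPCC} otherwise.

\item[T-ends] A proper p-end-neighborhood is a one-sided collar of an open domain
$\tilde S\subset\Bd\Omega$ of a hyperplane $\SI(\ker\tau)$, and $\Gamma_{\tilde E}$
acts properly discontinuously and cocompactly on $\tilde S$, which is convex. We take
$\tau>0$ on $C$. Define $\lambda$ by $\tau\circ g=\lambda(g)\tau$, put $Q=\ker\tau$,
and let $X$ be the cone over $\tilde S$.
\end{description}

A properly convex R-end is {\em totally geodesic} if $\Gamma_{\tilde E}$ preserves a
hyperplane not containing $v$. It is {\em reducible} if a finite-index subgroup
preserves the summands of a nontrivial splitting $Q=Q_1\oplus Q_2$ with
$\ovl X=(\ovl X\cap Q_1)+(\ovl X\cap Q_2)$.

\subsubsection{Lenses, cusps, and triangles.}
A {\em lens} is a properly convex $n$-dimensional submanifold of $\SI(V)$ whose
manifold boundary consists of two smooth strictly convex open $(n-1)$-cells.

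\begin{itemize}
\item An R-end is of {\em lens-type} if there is an invariant lens $L$ with
$[v]\notin\ovl L$ such that each ray from $[v]$ with direction in $\tilde\Sigma$
crosses first one cell (the {\em bottom}) and then the other (the {\em top}), and the
interior of the cone $[v]*L$ is a p-end-neighborhood. It is of {\em generalized
lens-type} if this holds with a top cell that is only required to be convex.
\item A T-end is of {\em lens-type} if $\tilde S$ lies in the interior of an
invariant lens $L$ with $L/\Gamma_{\tilde E}$ compact, and one of the two open halves
into which $\tilde S$ cuts $L$ is a proper p-end-neighborhood. Attaching the quotient
of the other half to $\orb$ gives an ambient orbifold.
\item An R-end is of {\em cusp type} if the interior of an ellipsoid through $[v]$ is
a proper p-end-neighborhood, and $\Gamma_{\tilde E}$ is a cocompact lattice in the
group $\bR^{n-1}\rtimes\mathsf O(n-1)$ of parabolic and elliptic automorphisms of the
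ellipsoid fixing $[v]$.
\end{itemize}

A triangle is {\em properly embedded} if its interior is in $\Omega$ and its sides
are in $\Bd\Omega$. Fix disjoint product neighborhoods of the ends, those of R-ends
being radially foliated and bounded by cross-sections of the rays. The {\em triangle
condition} requires the interior of each properly embedded triangle to lie in a single
lift of one of these neighborhoods.

\subsection{Main results.}
For $g\in\Gamma_{\tilde E}$, let $\leng(g)$ be the infimum of its displacement in the
Hilbert metric of $\SI(X)$. We write $\rho$ for the spectral radius.

\begin{definition}
A p-end $\tilde E$ satisfies the {\em uniform middle-eigenvalue condition} if for
some $c\in(0,1]$ and all $g\in\Gamma_{\tilde E}$,
\begin{equation}\label{eqn:umec}
c\,\leng(g)\ \le\ \log\frac{\rho(g)}{\lambda(g)}\ \le\ c^{-1}\leng(g).
\end{equation}
\end{definition}

This is the inequality of Definitions 1.4, 1.5, and 9.4 of \cite{Ch}. The further
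requirements made there on the factors of $\Gamma_{\tilde E}$ will not be needed.

\begin{theorem}\label{thm:main}
Let $\tilde E$ be a radial or totally geodesic p-end of $\orb$ satisfying the uniform
middle-eigenvalue condition.
\begin{itemize}
\item[(i)] If $\tilde E$ is a properly convex R-end, then it is of generalized
lens-type. It is of lens-type if $\orb$ satisfies the triangle condition. It is also
of lens-type if it is totally geodesic or reducible and the holonomy group of $\orb$
is strongly irreducible.
\item[(ii)] If $\tilde E$ is a T-end, then it is of lens-type.
\item[(iii)] If $\tilde E$ is an R-end that is not properly convex, and
$\Gamma_{\tilde E}$ is virtually a direct product of hyperbolic groups, then
$\tilde E$ is of cusp type.
\end{itemize}
\end{theorem}

Here $\bZ$ counts as a hyperbolic group. We obtain the main result of \cite{Ch}.

\begin{corollary}[Choi]\label{cor:main}
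Suppose that the ends of $\orb$ are radial or totally geodesic, that they satisfy the
uniform middle-eigenvalue condition, and that their fundamental groups are virtually
direct products of hyperbolic groups. Suppose that the holonomy group is strongly
irreducible. Then each end is an R-end of generalized lens-type, an R-end of cusp
type, or a T-end of lens-type. An end of the first kind is of lens-type if it is
reducible, if it is totally geodesic, or if $\orb$ satisfies the triangle condition.
\end{corollary}

\begin{remark}
Three comments on the comparison with \cite{Ch} are needed.
\begin{itemize}
\item Corollary 1.8 of \cite{Ch} is printed without the word ``generalized''. In that
form it is false, by Example \ref{exmp:cox}. Our statement is the one that follows
from Theorems 1.3, 1.6, and 1.7 of \cite{Ch}, from which that corollary is deduced.
\item For a complete affine end, \eqref{eqn:umec} says that all eigenvalues have
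modulus one. This is asserted in \cite{Ch} to be automatic. It is not (Example
\ref{exmp:ca}), and the missing case was added in \cite{ChI}. We therefore assume
\eqref{eqn:umec} for these ends as for all others.
\item The paper \cite{Ch} also studies quasi-lenses and quasi-joins under a weaker
eigenvalue condition. We neither use nor reprove those results.
\end{itemize}
\end{remark}

\subsubsection{Earlier work.}
Choi constructs lenses by extending the neutralized sections of Goldman, Labourie,
and Margulis \cite{GLM} to the geodesic flow of the end orbifold. He relies on
Benoist's theory of divisible convex sets for this and for reducible ends. His
treatment of complete ends rests on Fried's work on distal groups and on a theorem of
Crampon and Marquis \cite{CM}; see also Cooper, Long, and Tillmann \cite{CLT}. He
excludes NPCC ends after determining their structure with the Molino--Carri\`ere
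theory of Riemannian foliations. The work was revised in \cite{ChI,ChII,ChIII}, and
the monograph \cite{Book} weakens many of its hypotheses. What we offer is a simpler
argument, and we make no claim of priority for the generality of (i) and (ii).

The closest predecessors of our construction of lenses are the papers of Nie and Seppi
\cite{NS} and Ablondi \cite{Ab} on affine deformations of divisible cones. They treat
the unimodular case $\lambda=1$. From that circle of ideas we take the device of
making an equivariant function convex by adding a large multiple of an invariant
strictly convex one. There the invariant function comes from the Cheng--Yau affine
sphere, and it ceases to be invariant when $\lambda\ne1$. We use a Poincar\'e series
instead. Series of the same form are used by Fox \cite{Fox} to approximate invariant
concave functions. The link with \eqref{eqn:umec} is Lemma \ref{lem:growth}.

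Lemma \ref{lem:center} combines Burnside's trace argument with the usual proof of a
theorem of Auslander \cite[Theorem 8.24]{Rag}. The description of an abelian unipotent
action by a commutative algebra, used in Theorem \ref{thm:cusp}, is familiar from
Hassett and Tschinkel \cite{HT}.

\subsection{Outline.}
Part I contains the basic estimate (Section \ref{sec:prelim}), two examples that are
not used in the proofs (Section \ref{sec:ex}), and the complete affine ends (Section
\ref{sec:ca}). Part II constructs lenses (Section \ref{sec:lens}) and places them
inside $\Omega$ under the extra hypotheses of (i) (Section \ref{sec:inside}). Part III
excludes NPCC ends (Section \ref{sec:npcc}) and concludes.

\part{Preliminaries and complete ends}

\section{Preliminaries}\label{sec:prelim}

\subsection{Classical facts.}
Let $Y$ be a proper open convex cone. Its dual $Y^*$ consists of the linear forms that
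are positive on $\ovl Y-\{0\}$. Besides elementary convexity and linear algebra, the
proof uses the following.

\begin{itemize}
\item[(F1)] A linear automorphism $A$ of $Y$ has an eigenvector in $\ovl Y$ with
eigenvalue $\rho(A)$ (Perron--Frobenius; see \cite{Bir}).
\item[(F2)] The automorphisms of $Y$ of determinant $\pm1$ form a closed group acting
properly on $\SI(Y)$. The translation length of $A$ is $\log(\rho(A)\rho(A^{-1}))$
\cite[Proposition 2.1]{CLT}.
\item[(F3)] There is a diffeomorphism $\SI(Y)\to\SI(Y^*)$ that is equivariant for all
automorphisms of $Y$ \cite{Vin63}.
\item[(F4)] Finitely generated subgroups of $\GL(V)$ are virtually torsion-free
(Selberg). There is an open neighborhood $\cU$ of the identity such that $G\cap\cU$
generates a nilpotent group for every discrete $G\subset\GL(V)$ (Zassenhaus). See
\cite[Chapters VI and VIII]{Rag}.
\item[(F5)] In a torsion-free hyperbolic group, nilpotent subgroups are cyclic. A
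nontrivial element has exactly two fixed points at infinity, and the stabilizer of
this pair is cyclic \cite[Chapter 8]{GH}.
\item[(F6)] If $\bZ^l$ acts freely and properly discontinuously on $\bR^d$ by
diffeomorphisms, then $l\le d$, with equality if the action is cocompact
\cite[Chapter VIII]{Br}.
\end{itemize}

We fix Euclidean norms and use operator norms for linear maps.

\begin{lemma}\label{lem:cone}
Let $K$ be a compact subset of an open cone $Y$, and let $Y'$ be a proper convex cone.
There is $\delta>0$ such that $|fy|\ge\delta\|f\|$ for all $y\in K$ and all linear
maps $f$ with $f(Y)\subset Y'$.
\end{lemma}
\begin{proof}
Choose a linear form $\psi$ with $\psi\ge|\cdot|$ on $Y'$, and $r>0$ with
$y\pm w\in Y$ for $y\in K$ and $|w|\le r$. Then
$2|fw|\le|f(y+w)|+|f(y-w)|\le2\psi(fy)$.
\end{proof}

\subsection{The main eigenvalue estimate.}
Except in Section \ref{sec:ex}, we fix a p-end $\tilde E$ satisfying
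\eqref{eqn:umec}. We replace each $g\in\Gamma_{\tilde E}$ by $g/\lambda(g)$ and call
the resulting group $\Gamma$. It fixes $v$ or $\tau$, and it is discrete in $\GL(V)$
because it acts properly discontinuously on $\Omega$. Let $A_g$ be the map induced by
$g$ on $Q$. Put $m=\dim Q$ and $\hat A_g=|\det A_g|^{-1/m}A_g$.

\begin{lemma}\label{lem:growth}
We have $\|A_g\|\ge\|\hat A_g\|^c$ for all $g\in\Gamma$. If $\tilde E$ is a properly
convex R-end or a T-end, then $\sum_{g\in\Gamma}\|A_g\|^{-p}<\infty$ for some $p>0$.
\end{lemma}
\begin{proof}
We first check that $\rho(A_g)=\rho(g)$. If $\rho(g)=1$, then \eqref{eqn:umec} gives
$\leng(g)=0$ and $\rho(g^{-1})=1$, so all eigenvalues have modulus one. Suppose that
$\rho(g)>1$. For a T-end the equality holds because $g$ is trivial on $V/Q$. For an
R-end, (F1) gives a nonzero $\psi\in\ovl{C^*}$ with $\psi\circ g=\rho(g)\psi$. Since
$gv=v$, we have $\psi(v)=0$. So $\psi\ge0$ on $\cT$, and $\psi$ descends to $Q$. This
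proves the equality.

By \eqref{eqn:umec}, (F2), and $\rho(\hat A_g^{-1})\ge1$, we get
$\rho(A_g)\ge\rho(\hat A_g)^c$. Since $c\le1$,
\[
\frac{\|A_g\|}{\|\hat A_g\|}=|\det A_g|^{1/m}=\frac{\rho(A_g)}{\rho(\hat A_g)}
\ge\rho(\hat A_g)^{c-1}\ge\|\hat A_g\|^{c-1}.
\]
This is the first assertion.

In the two cases named, $\Gamma$ acts properly discontinuously on $\SI(X)$. So
$g\mapsto\hat A_g$ has finite kernel and discrete image in $\SL_\pm(Q)$. Distinct
elements $A,A'$ of the image with norms at most $R$ satisfy
$\|A-A'\|\ge\|I-A^{-1}A'\|/\|A^{-1}\|\ge\delta R^{1-m}$ for a fixed $\delta>0$. By a
volume count there are $O(R^{m^3})$ such elements. Hence $\sum\|\hat A_g\|^{-cp}$
converges when $cp>m^3$.
\end{proof}

We will also use the sets $\Lambda_R=\{g\in\Gamma:\|A_g\|\,\|A_g^{-1}\|\le R\}$. They
are closed under inversion, and $\Lambda_R\Lambda_{R'}\subset\Lambda_{RR'}$. By (F2)
and the upper bound in \eqref{eqn:umec},
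\begin{equation}\label{eqn:upper}
\rho(g^{\pm1})\le R^{1/c}\quad\hbox{for }g\in\Lambda_R.
\end{equation}

\subsection{Height functions.}\label{sub:height}
Let $\tilde E$ be an R-end. Let $\pi:V\to V/\bR v$ be the projection and put
$D=\pi(C)$, so that $\cT=\pi^{-1}(D)$ and $\tilde\Sigma=\SI(D)$. Functions on $D$ are
regarded as functions on $\cT$. {\em Homogeneous} means positively homogeneous of
degree one.

A {\em height function} is a continuous invariant homogeneous function $k$ on $\cT$
with $k(x+sv)=k(x)+s$. The basic example is
\[ h(x)=\sup\{s: x-sv\in C\}. \]
It is finite because $-v\notin\ovl C$, it is concave, and $C=\{h>0\}$.

Let $k$ be a height function, and let $\nu>0$ be a continuous invariant homogeneous
function on $D$. Since $\Sigma=\tilde\Sigma/\Gamma$ is compact, $(k-h)/\nu$ is bounded.
The coordinate $k/\nu$ identifies $\SI(\cT)/\Gamma$ with $\Sigma\times\bR$. A radial
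end-neighborhood becomes an open set that meets each vertical line in an upper
half-line. By compactness again, {\em the set $\SI(\{k>a\nu\})$ is a proper
p-end-neighborhood for all large $a$.}

\section{Examples of ends}\label{sec:ex}

\begin{example}\label{exmp:ca}
The map $(x,t)\mapsto(x+1,et)$ preserves the planar domain $\{t>e^x\}$, which is
projectively properly convex. The vertical rays give the quotient a complete affine
R-end. The eigenvalues are proportional to $e,1,1$, so this end is not a cusp.
\end{example}

\begin{example}\label{exmp:cox}
We construct a $3$-orbifold that satisfies the hypotheses of Corollary \ref{cor:main}
and has a properly convex R-end that is not of lens-type. In coordinates $(x,y,z,t)$
on $\bR^4$, define six reflections $r_i^\pm(p)=p-\alpha_i^\pm(p)b_i^\pm$ by
\begin{align*}
\alpha_1^\pm&=\pm3x-z, & b_1^\pm&=(\pm1,0,1,0),\\
\alpha_2^\pm&=\pm3y-z, & b_2^\pm&=(0,\pm1,1,1),\\
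\alpha_3^\pm&=\pm3y-(z+8t)/3, & b_3^\pm&=(0,\pm1,3,0).
\end{align*}
In the order $1^+,1^-,2^+,2^-,3^+,3^-$, the matrix of values $\alpha(b)$ is
\[
\begin{pmatrix}
2&-4&-1&-1&-3&-3\\
-4&2&-1&-1&-3&-3\\
-1&-1&2&-4&0&-6\\
-1&-1&-4&2&-6&0\\
-1/3&-1/3&0&-6&2&-4\\
-1/3&-1/3&-6&0&-4&2
\end{pmatrix}.
\]
Opposite off-diagonal entries are both zero, or both negative with product
$1=4\cos^2(\pi/3)$ or at least $4$. By Vinberg's theorem \cite{Vin71}, the reflections
generate a discrete Coxeter group $G$, and the translates of
$\Delta=\bigcap\{\alpha_i^\pm\le0\}$ tile a convex cone. The group acts properly on the
interior $C_0$ of this cone, and $C_0/G$ is the set of points of $\Delta$ with finite
stabilizer. In $\SI(\Delta)$ this omits only the vertex $[v]$, where $v=(0,0,0,1)$,
and the edge $\{y=0,\ z+8t=0\}$.

If a word $rg$ is reduced, where $r$ is a generator with form $\alpha$, then
$\alpha\le0$ on $g\Delta$. By induction, for $p\in\Delta$ and $g\in G$, the vector
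$gp-p$ is a nonnegative combination of the $b_i^\pm$. So $C_0$ lies in the cone
generated by $\Delta$ and the $b_i^\pm$. That cone is proper, since $z+t$ is positive
on its generators. Also $t(gp)\ge t(p)$, so the invariant convex cone
\[ C=\{p\in C_0: t(gp)>0\hbox{ for all }g\in G\} \]
is the open set $G(C_0\cap\Delta\cap\{t>0\})$. In the chart $z=1$, the orbifold
$\orb=\SI(C)/G$ is
\[ |x|\le1/3,\qquad|y|\le1/3,\qquad9|y|\le1+8t,\qquad0<t<\infty. \]

{\em The ends.} The end $t\to\infty$ is radial with vertex $[v]$. Its group
$\langle r_1^\pm,r_2^\pm\rangle$ fixes $v$ and preserves $3x^2+3y^2-z^2$ on
$V/\bR v$. The end $t\to0$ is a T-end. Its group $\langle r_1^\pm,r_3^\pm\rangle$
fixes the form $t$ and preserves $3x^2+27y^2-z^2$ on $\ker t$. Each group acts on the
corresponding disk as the reflection group of a compact hyperbolic quadrilateral with
angles $\pi/3$. So both are hyperbolic, and \eqref{eqn:umec} holds with $\lambda=1$
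and $\log\rho(g)=\frac12\leng(g)$.

{\em Strong irreducibility.} Both of these three-dimensional representations are
strongly irreducible. So a nonzero proper subspace invariant under a finite-index
subgroup of $G$ must be $\bR v$ or $\ker t$. The element $g_i=r_i^+r_i^-$ has
eigenvalues $7\pm4\sqrt3$ on the plane spanned by $b_i^\pm$, and is the identity on
the complementary plane $\ker\alpha_i^+\cap\ker\alpha_i^-$. For $i=3$, neither plane
contains $v$. For $i=2$, neither plane lies in $\ker t$. Hence no nontrivial power of
$g_3$ preserves $\bR v$, and none of $g_2$ preserves $\ker t$.

{\em There is no lens.} The attracting and repelling points of $g_1$ in $\ovl\Omega$
are $[\pm1,0,\sqrt3,0]$. Any convex p-end-neighborhood $U$ of $[v]$ is
$g_1$-invariant, so its closure contains the segment joining them. The segment lies in
$\ker t$, hence in $\Bd U$, and its interior points have directions in $\tilde\Sigma$.
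So the part of $\Bd U$ over $\tilde\Sigma$ is not strictly convex, and it cannot be the
top of a lens.
\end{example}

\section{Complete ends}\label{sec:ca}

\subsection{Central elements.}
The next lemma is the only place where products of hyperbolic groups enter.

\begin{lemma}\label{lem:center}
Suppose that $\Gamma$ is virtually a direct product of hyperbolic groups. Then it has
a finite-index subgroup $\Gamma'$ with a central subgroup $Z\cong\bZ^l$ such that each
set $\Lambda_R\cap\Gamma'$ lies in finitely many cosets of $Z$.
\end{lemma}
\begin{proof}
Applying Selberg's lemma to each factor gives
$\Gamma'=Z\times\Gamma_1\times\dots\times\Gamma_r$, with $Z\cong\bZ^l$ and each
$\Gamma_i$ torsion-free, hyperbolic, and not cyclic. We may assume $\Gamma=\Gamma'$.

Put $\Gamma$ in block triangular form with irreducible diagonal blocks, and let
$\sigma(g)$ be the block diagonal part of $g$. The algebra spanned by $\sigma(\Gamma)$
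is semisimple, so its trace form is nondegenerate. Take a basis
$\sigma(\gamma_1),\dots,\sigma(\gamma_d)$ of it. The traces
$\tr(\sigma(g)\sigma(\gamma_j))=\tr(g\gamma_j)$ are bounded for $g\in\Lambda_R$ by
\eqref{eqn:upper}. So $\sigma(\Lambda_R)$ is bounded. Being closed under inversion, it
is relatively compact in $\GL(V)$.

Let $\cU'$ be the set of $u\in\cU$ such that $\sigma(s)u\sigma(s)^{-1}\in\cU$ for all
$s$ in a finite generating set of $\Gamma$. It is an open neighborhood of the identity.
Suppose that $\sigma(g)\in\cU'$. Conjugation by a suitable block scalar matrix makes
the off-diagonal blocks of $g$ and $sgs^{-1}$ arbitrarily small, and so moves both into
$\cU$. By (F4) they generate a nilpotent group. If the component of $g$ in $\Gamma_i$
were nontrivial, then by (F5) every generator would preserve its pair of fixed points,
and $\Gamma_i$ would be cyclic. Hence $g\in Z$.

Finally, finitely many sets $\sigma(g)\cU'$ with $g\in\Lambda_R$ cover the closure of
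$\sigma(\Lambda_R)$. The corresponding cosets $gZ$ cover $\Lambda_R$.
\end{proof}

\subsection{A complete end is a cusp.}

\begin{theorem}\label{thm:cusp}
If $\tilde E$ is a complete affine R-end and $\Gamma$ is virtually a direct product of
hyperbolic groups, then $\tilde E$ is of cusp type.
\end{theorem}
\begin{proof}
Here $\Lambda_1=\Gamma$. By Lemma \ref{lem:center}, $\Gamma$ has a free abelian
subgroup $Z$ of finite index, which we may take to be normal. Let $\phi$ be a linear
form with kernel $M$ that is positive on $C$. It is invariant by \eqref{eqn:upper}, and
$\tilde\Sigma$ is the affine space $\{\phi=1\}/\bR v$. By (F6), $Z$ has rank $n-1$ and
preserves no proper affine subspace of $\tilde\Sigma$. In other words:
\begin{itemize}
\item[($*$)] a $Z$-invariant subspace of $V$ that contains $v$ and is not contained in
$\ker\phi$ equals $V$.
\end{itemize}
Applied to the generalized $1$-eigenspace of $z\in Z$, this shows that $z$ is unipotent.

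Define $Jx=\phi(x)v$. Let $\fm$ be the algebra without unit generated by $J$ and the
elements $z-I$ for $z\in Z$. It is commutative and nilpotent, and $J\fm=0$ and
$\fm v=0$. Fix $x$ with $\phi(x)=1$. By ($*$), $\bR x+\fm x=V$. By commutativity, an
element of $\fm$ that kills $x$ is therefore zero. So $Y\mapsto Yx$ is an isomorphism
$\fm\to\ker\phi$, and $Y\mapsto e^Yx$ is a homeomorphism $\fm\to\{\phi=1\}$.

In the latter coordinates, $z$ is the translation by $\log z$, and adding $sv$ is the
translation by $sJ$. Hence $\log Z$ projects isomorphically to a lattice in
$\fm/\bR J$ and spans a complement $\fu$ of $\bR J$. The function $h(e^Yx)$ is periodic
on $\fu$, so it is bounded. Adding a large multiple of $v$ to $x$, we arrange that
$e^Yx\in C$ for all $Y\in\fu$.

If $Y\in\fu$ and $Y^2=0$, then $C$ contains $e^{sY}x=x+sYx$ for all real $s$, so $Y=0$.
Consequently {\em every element of $\fm$ with square zero lies in $\bR J$.} Let
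$0\ne Y\in\fu$, and let $j\ge2$ be maximal with $Y^j\ne0$. If $j\ge3$, then $Y^{j-1}$
has square zero, so $Y^j\in Y\,\bR J=0$, a contradiction. Thus $j=2$ and $Y^2=q(Y)J$
with $q(Y)\ne0$. We obtain
\[ e^Yx=x+Yx+\tfrac12q(Y)v\qquad(Y\in\fu). \]
The quadratic form $q$ is positive definite because $-v\notin\ovl C$.

Define a homogeneous function $k$ on $\cT$ by $k(e^Yx+sv)=s$ for $Y\in\fu$. Each
$g\in\Gamma$ normalizes $\fu$ and fixes $v$, so $k\circ g-k$ is a constant multiple of
$\phi$. These constants form a homomorphism $\Gamma/Z\to\bR$, which must vanish. So $k$
is a height function. By Section \ref{sub:height}, $\SI(\{k>a\phi\})$ is a proper
p-end-neighborhood for large $a$. It is a solid paraboloid in the chart $\phi=1$, that
is, the interior of an ellipsoid through $[v]$. Since $\Gamma$ commutes with $J$, it
acts on the boundary paraboloid by isometries of $(\fu,q)$, with $Z$ as a lattice of
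translations.
\end{proof}

\part{Lens-type ends}

\section{The construction of lenses}\label{sec:lens}

\subsection{An invariant concave function.}

\begin{lemma}\label{lem:series}
Let a group $G$ act linearly, preserving a proper open convex cone $Y$, with
$\sum_{g\in G}\|g\|^{-p}<\infty$ for some $p>0$. Then there is a smooth positive
invariant homogeneous function $N$ on $Y$ with $\Hess_yN(w,w)<0$ for all
$w\notin\bR y$.
\end{lemma}
\begin{proof}
Choose a basis $\{\psi_i\}$ of the dual space inside $Y^*$, and set
\[ N(y)=\Big(\sum_{i}\sum_{g\in G}\psi_i(gy)^{-p}\Big)^{-1/p}. \]
By Lemma \ref{lem:cone}, $\psi_i(gy)\ge\delta\|g\|$ locally uniformly in $y$. So each
derivative of each term is $O(\|g\|^{-p})$, and $N$ is smooth. The weights
$\mu_{i,g}=(N(y)/\psi_i(gy))^p$ have sum one. With $r_{i,g}=\psi_i(gw)/\psi_i(gy)$,
differentiation gives
\[
\Hess_yN(w,w)=-(p+1)N(y)\Big(\sum\mu_{i,g}r_{i,g}^2-\big(\sum\mu_{i,g}r_{i,g}\big)^2\Big).
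\]
The last factor is a variance. It vanishes only if all $r_{i,g}$ are equal, which
forces $w\in\bR y$.
\end{proof}

\subsection{Lenses in tubes.}
The next statement does not involve $C$, so it also applies to dual actions.

\begin{proposition}\label{prop:lens}
Let $G\subset\GL(V)$ fix a vector $v\ne0$. Suppose that the induced maps $A_g$ on
$V/\bR v$ preserve a proper open convex cone $D$, that $\sum\|A_g\|^{-p}<\infty$ for
some $p>0$, and that $G$ acts properly discontinuously and cocompactly on $\SI(D)$.
Let $N$ be the function on $D$ given by Lemma \ref{lem:series}. Then there is a smooth
height function $k$ on $\cT=\pi^{-1}(D)$, and for all large $a$ the set
\[ B=\{x\in\cT:|k(x)|\le aN(x)\} \]
is the cone over an invariant lens. Moreover $\ovl B\cap\bR v=\{0\}$, so $\pi$ is a
proper map on $\ovl B$.
\end{proposition}
\begin{proof}
Choose a linear form $t$ with $t(v)=1$ and a smooth compactly supported function $\chi$
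on $\SI(D)$ whose translates have sum one. Then $k(x)=\sum_g\chi([\pi gx])\,t(gx)$ is a
smooth height function.

The Hessians of $k$ and $N$ at $x$ have $x$ and $v$ in their kernels and are unchanged
when $x$ moves along $v$. Their ratio is thus a continuous invariant function on the
projectivized tangent bundle of $\SI(D)$, and so it is bounded. For large $a$, both
functions $aN\pm k$ are therefore concave, with negative definite Hessian on
$V/(\bR x+\bR v)$. So $B$ is convex. The hypersurfaces $\{k=\pm aN\}$ are disjoint
smooth graphs over $D$. Their tangent hyperplanes do not contain $v$, so their images in
$\SI(V)$ have definite second fundamental forms.

A concave homogeneous function is bounded above by its differential at any point. The
differentials of $aN\pm k$ at one point are thus linear forms that are nonnegative on
$\ovl B$, and their values at $v$ are $\pm1$. So $\ovl B\cap\bR v=\{0\}$. Since $D$ is
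a proper cone, so is $B$.
\end{proof}

\begin{theorem}\label{thm:R}
If $\tilde E$ is a properly convex R-end, then it is of generalized lens-type.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:growth}, Proposition \ref{prop:lens} applies to $\Gamma$ and $D=X$.
Take $a$ so large that also $|k-h|<aN$. Then
\[ B\cap\{h\ge0\}=\{h\ge0,\ k\le aN\} \]
is the cone over a generalized lens $L$. Its bottom $\{k=aN\}$ lies in $C$, and its top
is $\{h=0\}$. The interior of $[v]*L$ is $\Omega$. For large $a$, the region
$\SI(\{k>aN\})$ between $[v]$ and $L$ is a proper p-end-neighborhood by Section
\ref{sub:height}; it is the concave p-end-neighborhood of \cite{Ch}.
\end{proof}

\subsection{Totally geodesic ends.}

\begin{theorem}\label{thm:T}
If $\tilde E$ is a T-end, then it is of lens-type.
\end{theorem}
\begin{proof}
The dual action of $\Gamma$ on $V^*$ fixes $\tau$ and preserves the cone $X^*$ in
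$V^*/\bR\tau=Q^*$. By (F3) and Lemma \ref{lem:growth}, Proposition \ref{prop:lens}
gives an invariant cone $B\subset V^*$. Let $Y\subset V$ be the dual of its interior.
This is an invariant proper open convex cone. Each nonzero element of $\ovl B$
restricts to a nonzero element of $\ovl{X^*}$, so $X\subset Y$.

By (F2), $\Gamma$ acts properly discontinuously on $\SI(Y)$. Since $\tilde S/\Gamma$ is
compact, $\tilde S$ is closed in $\SI(Y)$. It is also open in the connected set
$\SI(Y\cap Q)$, so $Y\cap Q=X$.

Since $\|g\|\ge\|A_g\|$, Lemma \ref{lem:series} gives a function $N$ on $Y$. The smooth
function $f=\tau/N$ on $\SI(Y)/\Gamma$ has the compact regular zero set
$\tilde S/\Gamma$. Choose a compact neighborhood $K$ of this set without critical
points, so small that $K\cap\{f>0\}$ lies in the collar defining the end. Let $\eps>0$
be less than the minimum of $|f|$ on the frontier of $K$, and put
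\[ L=\SI(\{x\in Y:|\tau(x)|\le\eps N(x)\}). \]
This set is convex, hence connected, so $L/\Gamma\subset K$. The gradient flow of $f$
identifies $L$ equivariantly with $\tilde S\times[-\eps,\eps]$. The two boundary cells
$\SI(\{\eps N=\pm\tau\})$ are smooth, and they are strictly convex by Lemma
\ref{lem:series}. Thus $L$ is the required lens.
\end{proof}

\section{From generalized lenses to lenses}\label{sec:inside}

In this section $\tilde E$ is a properly convex R-end, and $N$, $k$, $a$, and $B$ are
as in the proof of Theorem \ref{thm:R}. Since $\pi$ is proper on $\ovl B$ and
$\pi(B\cap C)=D$, we have $\pi(\ovl B)=\pi(\ovl C)=\ovl D$.

\subsection{The triangle condition.}

\begin{proposition}\label{prop:triangle}
If no properly embedded triangle has $[v]$ as a vertex, then $\tilde E$ is of
lens-type. This is the case when $\orb$ satisfies the triangle condition.
\end{proposition}
\begin{proof}
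The interior of a properly embedded triangle with vertex $[v]$ contains a maximal
segment of $\Omega$ from $[v]$. So it meets the chosen neighborhood of $\tilde E$
without lying in it. This proves the second assertion.

Let $C_1$ be the convex cone generated by $\ovl C\cap\Bd\cT$. It is closed, proper, and
invariant, and it contains $v$. It projects onto $\ovl D$, because $\ovl D$ is the
convex hull of $\Bd D$.

We claim that $C_1\cap\cT\subset C$. Otherwise some sum $x_1+\dots+x_r$ of elements of
$\ovl C\cap\Bd\cT$ lies in $\cT-C$. Take the least $j$ with $x_1+\dots+x_j\in\cT$, and
put $y=x_1+\dots+x_{j-1}$. Then $y,x_j\in\ovl C\cap\Bd\cT$. Also $y+x_j\in\cT\cap\Bd C$,
since $C+\ovl C\subset C$, and hence $y+x_j+v\in C$. So $[v],[y],[x_j]$ are the vertices
of a properly embedded triangle. This proves the claim.

Thus each $x\in\cT$ with $h(x)=0$ lies outside $C_1$. There is then a linear form
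$\psi$ that is negative on $C_1-\{0\}$ and has $\psi(x)>N(x)$. By cocompactness, we can
choose finitely many such forms $\psi_i$ so that each point of $\{h=0\}$ satisfies
$\psi_i(gx)>N(x)$ for some $i$ and some $g\in\Gamma$. Take a smooth convex function
$\theta$ on $\bR$ that vanishes on $(-\infty,0]$ and has $\theta(1)=1$. On $\cT$, put
\[ F(x)=N(x)-\sum_i\sum_{g\in\Gamma}N(x)\,\theta\big(\psi_i(gx)/N(x)\big). \]

The sum is locally finite. Indeed, for a compact set $K\subset\cT$ there is $s$ with
$K+sv\subset C_1$. Uniformly for $x\in K$, we have
$|g(x+sv)|\ge|A_g\pi x|\ge\delta\|A_g\|\to\infty$ as $g$ leaves finite sets, so
$\psi_i(gx)=\psi_i(g(x+sv))-s\psi_i(v)\to-\infty$. Hence $F$ is smooth, invariant, and
homogeneous. For a linear form $\psi$ and $r=\psi/N$,
\[
\Hess\big(N\theta(r)\big)=N\theta''(r)\,dr^2+\big(\theta(r)-r\theta'(r)\big)\Hess N\ \ge\ 0,
\]
because $\theta(r)-r\theta'(r)\le\theta(0)=0$. So $\Hess F\le\Hess N$.

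We have $F<0$ on $\{h=0\}$ and $F=N>0$ on $C_1\cap\cT$. Since $\psi_i(v)<0$, the
derivative $dF(v)$ is nonnegative, and it is positive wherever $F<N$. Therefore
$\{F=0\}$ is a smooth graph over $D$ that lies in $C$. Its image in $\SI(V)$ is strictly
convex, as in Proposition \ref{prop:lens}. After increasing $a$, the set
$\SI(\{F\ge0,\ k\le aN\})$ is an invariant lens in $\Omega$. The interior of its cone is
the p-end-neighborhood $\SI(\{F>0\})$.
\end{proof}

\subsection{Reducible and totally geodesic R-ends.}

\begin{proposition}\label{prop:red}
If $\tilde E$ is reducible, then it is totally geodesic. If it is totally geodesic and
the holonomy group of $\orb$ is strongly irreducible, then it is of lens-type.
\end{proposition}
\begin{proof}
Each $y\in D$ is a positive multiple of some $A_gy_1$ with $y_1$ in a fixed compact
subset of $D$. By Lemma \ref{lem:cone}, $N(y)/|y|=N(y_1)/|A_gy_1|=O(\|A_g\|^{-1})$. So
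$N$ extends continuously by zero to $\Bd D$.

It follows that $\pi$ is injective on $\ovl B\cap\Bd\cT$. For suppose that $x$ and
$x+sv$ lie in this set, and let $x_0$ be an interior point of $B$. Then $x+\eps x_0$ and
$x+\eps x_0+sv$ lie in $B$, so $|s|\le2aN(x+\eps x_0)$, which tends to $0$ with $\eps$.

Let $\tilde E$ be reducible. Each $\ovl D\cap Q_i$ lies in $\Bd D$ and spans $Q_i$. So
$\pi$ maps the convex cone $\ovl B\cap\pi^{-1}(Q_i)$ bijectively onto $\ovl D\cap Q_i$,
and maps its span isomorphically onto $Q_i$. The sum of the two spans is a complement of
$\bR v$, invariant under a finite-index subgroup. This subgroup fixes the linear form
that vanishes on the complement and equals $1$ at $v$. Averaging over cosets gives a
$\Gamma$-invariant form equal to $1$ at $v$. So $\tilde E$ is totally geodesic.

Now let $\tilde E$ be totally geodesic, and let $t$ be an invariant linear form with
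$t(v)=1$. The function $u=h-t$ on $D$ is concave, and $u/N$ is bounded. So $u$ tends to
zero at $\Bd D$. By concavity, either $u>0$ everywhere or $u=0$ everywhere.

In the first case, $u>\eps N$ for some $\eps>0$ by cocompactness. Then
$\SI(\{|t|\le\eps N\})$ is a lens in $\Omega$, and $\tilde E$ is of lens-type. In the
second case, $\ovl C=\bR_{\ge0}v+(\ovl C\cap\ker t)$. So $[v]$ is an extreme ray of
$\ovl C$ outside the span of the other extreme rays. The rays with this property are
linearly independent, hence finite in number, and the holonomy group permutes them. This
contradicts strong irreducibility.
\end{proof}

\part{NPCC ends}

\section{The non-existence of NPCC ends}\label{sec:npcc}

\begin{theorem}\label{thm:npcc}
If $\tilde E$ is an R-end and $\Gamma$ is virtually a direct product of hyperbolic
groups, then $\tilde E$ is not NPCC.
\end{theorem}
\begin{proof}
Suppose that $M\ne\bR v$ and $\dim Q\ge2$. We replace $\Gamma$ by the subgroup $\Gamma'$
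of Lemma \ref{lem:center}. Fix $x_0\in C$ and a compact set $K_0\subset D$ whose
translates meet every ray of $D$. A bar on a vector denotes its image in $Q$.

(I) {\em There are $R$ and a compact set $K\subset D$ with
$\pi(x_0+M)\subset\Lambda_RK$.}
Write a point of $\pi(x_0+M)$ as $r\,gy$ with $r>0$, $g\in\Gamma$, and $y\in K_0$. Then
$\bar x_0=rA_g\bar y$. Lemma \ref{lem:cone} bounds $rA_g$ and its inverse uniformly. So
$g\in\Lambda_R$ for a fixed $R$. Comparing the eigenvalues of $rA_g$ and $A_g$ and using
\eqref{eqn:upper}, we see that $r$ and $r^{-1}$ are bounded. This proves (I).

(II) {\em There is a nonzero linear map $\Phi:V\to V$ that commutes with $\Gamma$ and
satisfies $\Phi(\ovl C)\subset\ovl C$ and $\Phi(V)\subset M\subset\ker\Phi$.}
Since $\pi(x_0+M)$ is unbounded, $\Lambda_R$ is infinite. By Lemma \ref{lem:center},
$Z\cap\Lambda_{R^2}$ is infinite. It is closed under inversion and $\Gamma$ is discrete,
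so it contains a sequence with $\|z_j\|\to\infty$. Let $\Phi$ be a limit of
$z_j/\|z_j\|$. It commutes with $\Gamma$, maps $\ovl C$ into itself, and kills $v$. So it
maps $\ovl\cT$ into $\ovl C$. As $\ovl C$ contains no line, $\Phi(M)=0$. Finally,
$\|A_{z_j}\|\le R^2/\|A_{z_j}^{-1}\|\le R^2\rho(z_j)$ is bounded by \eqref{eqn:upper}, so
$\Phi(V)\subset M$.

(III) {\em The orbit of $w=\Phi x_0$ is bounded.}
The function $h(x)-h(x-\Phi x)$ is defined on $\cT$, is continuous and invariant, and
descends to $D$. By (I) it has an upper bound $b$ on $x_0+M$. Since $\Phi$ is constantly
$w$ on $x_0+M$, we get $h(x_0-jw)\ge h(x_0)-jb$ for all integers $j\ge1$. That is,
$x_0+j(bv-w)\in C$. Letting $j\to\infty$ gives $bv-w\in\ovl C$. So $w$ lies in the
compact invariant set $\ovl C\cap(bv-\ovl C)$.

(IV) Regard $\Phi$ as a map $Q\to V$. The maps $\Phi A_g$ send $X$ into $\ovl C$, and
$\Phi A_g\bar x_0=gw$. By (III) and Lemma \ref{lem:cone}, they are uniformly bounded.

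Let $\xi\in\Bd X$ be a unit vector. We can write
$\xi=\lim A_{g_j}\bar y_j/|A_{g_j}\bar y_j|$ with $y_j\in K_0$. Then
$\|\hat A_{g_j}\|\to\infty$, for otherwise a subsequence would converge to an
automorphism of $X$ and $\xi$ would lie in $X$. By Lemmas \ref{lem:cone} and
\ref{lem:growth},
\[ |A_{g_j}\bar y_j|\ge\delta\|\hat A_{g_j}\|^c\to\infty. \]
Hence $\Phi\xi=0$. Since $\dim Q\ge2$, the boundary of the proper cone $X$ spans $Q$. So
$\Phi=0$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Item (i) is Theorem \ref{thm:R} together with Propositions \ref{prop:triangle} and
\ref{prop:red}. Item (ii) is Theorem \ref{thm:T}. In item (iii), the end is complete
affine by Theorem \ref{thm:npcc}, and so it is of cusp type by Theorem \ref{thm:cusp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Apply Theorem \ref{thm:main} to a p-end over each end of $\orb$.
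\end{proof}

\end{document}
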